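# A short proof of the Donagi–Ovrut–Pantev–Waldram theorem on spectral involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donagi, Ovrut, Pantev and Waldram described how the Fourier–Mukai conjugate $\mathbf T$ of an involution of a rational elliptic surface acts on line bundles. We give a short proof that treats all line bundles at once. The vanishing $R\beta_*\mathcal O(e-\zeta)=0$ presents $\mathbf T$ by two exact triangles, and the identity $\mathbf T^2\cong\mathrm{id}$ reduces the local structure of $\mathbf TL$ to cohomology on $\mathbb P^1$. One clause of the printed theorem is false for some $L$, and we determine exactly when it holds. As a complement we give a closed formula for $\mathbf T$.

## 1. The theorem

### Setting

We work over $\mathbb C$. Let $\beta:B\to\mathbb P^1$ be one of the rational elliptic surfaces of [DOPW, §4], with zero section $e$ and fibre class $f=-K_B$. It carries an involution $\tau=t_\zeta\circ\alpha$, where $\alpha$ is an involution preserving $e$ and $t_\zeta$ is translation by a section $\zeta$. We use only these features of the construction:

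- The sections $e$ and $\zeta=\tau(e)$ are disjoint.
- All fibres are integral except two, $n_1+o_1$ and $n_2+o_2$, which $\tau$ exchanges. Their components are smooth rational curves with $n_i\cdot o_i=2$. The section $e$ meets $n_i$, and $\zeta$ meets $o_i$.

Write $i'=3-i$, so that $\tau(o_i)=n_{i'}$ and $\alpha(o_i)=o_{i'}$. We identify line bundles with divisor classes and write $E(D)=E\otimes\mathcal O_B(D)$. Put
$$N=e-\zeta .$$
Since sections have self-intersection $-1$,
$$\tau^*N=-N,\qquad N^2=-2,\qquad N\cdot f=0,\qquad N\cdot\zeta=N\cdot n_i=1,\qquad N\cdot e=N\cdot o_i=-1 .$$

Let $X=B\times_{\mathbb P^1}B$, with projections $p_1,p_2$. Let $I$ be the ideal sheaf of the diagonal $\Delta$, and let $\mathcal O_X(\Delta)=\mathcal Hom(I,\mathcal O_X)$. Tensor products below are derived. The Fourier–Mukai transform of [DOPW, §6] and the *spectral involution* are the autoequivalences of $D^b(B)$ given by
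$$\mathbf{FM}(E)=Rp_{1*}\big(\mathcal O_X(\Delta)\otimes p_2^*(E(-e))\big)(-e-f),\qquad \mathbf T=\mathbf{FM}^{-1}\circ\tau^*\circ\mathbf{FM}.$$
Clearly $\mathbf T^2\cong\mathrm{id}$.

Let $\operatorname{Pic}^W(B)\subset\operatorname{Pic}(B)$ be the subgroup generated by $f$ and the sections disjoint from $o_1\cup o_2$.

**Theorem A.** *Let $L$ be a line bundle on $B$, and put $d_i=L\cdot o_i$.*

**(i)** *The complex $\mathbf TL$ lies in $D^{[0,1]}(B)$ and is a line bundle on $B\setminus(o_1\cup o_2)$. The sheaf $\mathcal H^1(\mathbf TL)$ is supported on $o_1\cup o_2$, and vanishes if and only if $d_1,d_2\ge-1$. The sheaf $\mathcal H^0(\mathbf TL)$ is a line bundle on $B$ if and only if $d_1,d_2\le0$.*

**(ii)** *In $\operatorname{Pic}(B)$,*
$$c_1(\mathbf TL)=\tau^*L+\big(L\cdot(e-\zeta)\big)f+(L\cdot f+1)(e-\zeta+f).$$

**(iii)** *If $L\in\operatorname{Pic}^W(B)$, then $\mathbf TL$ is the line bundle with this class. The map*
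$$\mathbf T:\operatorname{Pic}^W(B)\to\operatorname{Pic}^W(B)+(e-\zeta+f)$$
*is an affine isomorphism.*

This is [DOPW, Theorem 7.1], with one necessary correction. The printed part (i) says that $\mathcal H^0(\mathbf TL)$ is a line bundle for *every* $L$. That clause is false, and §4 shows that it contradicts the rest of the printed theorem. Theorem A proves it for exactly those $L$ for which it is true, and proves every other assertion as printed. In §5 we also show that $\mathcal H^0(\mathbf TL)$ modulo torsion is always a line bundle.

### Previous work and what is new

The only earlier proof we know is the original one. It constructs vector bundles of every rank by iterated extensions and computes their transforms by induction on the rank. This requires Ext and Tor calculations for three shapes of a spectral divisor. The argument is written out for $L=\mathcal O_B(-a\xi)$, with $\xi$ a section and $a\ge0$, and the other cases are said to be similar. The written cases have $d_1,d_2\le0$, so the correction does not affect them.

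Our proof, in §§2–3, needs no auxiliary bundles, no induction and no generators of $\operatorname{Pic}(B)$. It uses no lemma of [DOPW]. Besides duality, base change and Riemann–Roch, it uses only the invertibility of $\mathbf{FM}$, which is already needed to define $\mathbf T$. The proof, the sharp conditions in (i), and the closed formula in §5 appear to be new.

Several ideas are borrowed. The description of the Fourier–Mukai transform by a twist functor is due to Seidel–Thomas [ST] for elliptic curves, and was extended to singular curves and fibrations in [BK, HLS]. Testing a complex against skyscraper sheaves is standard; see [BM]. Controlling the points of a $(-2)$-curve through two consecutive line bundles on it is a device of Ishii–Uehara [IU] and Uehara [U].

Uehara also describes the autoequivalence group of elliptic surfaces of nonzero Kodaira dimension whose reducible fibres have type $I_n$. That description does not identify the element $\mathbf T$, and we do not use it.

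## 2. Two triangles

Define endofunctors of $D^b(B)$ by
$$UE=\beta^*R\beta_*E,\qquad SE=Rp_{1*}\big(\mathcal O_X(\Delta)\otimes p_2^*(E(f))\big).$$
By flat base change, $U\cong Rp_{1*}p_2^*\cong Rp_{2*}p_1^*$. The functor $S$ commutes with twisting by $f$. It also commutes with $\tau^*$, because $\tau\times\tau$ preserves $X$ and $\Delta$. By definition,
$$\mathbf{FM}(E)=\big(S(E(-e))\big)(-e-2f).\tag{1}$$

**Lemma 1.** *There are exact triangles*
$$(UE)(f)\to SE\to E,\qquad UE\xrightarrow{\ \mathrm{ev}\ }E\to S^{-1}E,$$
*where $\mathrm{ev}$ is the adjunction map.*

*Proof.* The threefold $X$ is an anticanonical divisor in $B\times B$, so $\omega_X\cong\mathcal O_X$. Duality for $\Delta\subset X$ gives $R\mathcal Hom(\mathcal O_\Delta,\mathcal O_X)=\mathcal O_\Delta(-f)[-1]$. Dualizing the sequence
$$0\to I\to\mathcal O_X\to\mathcal O_\Delta\to0\tag{2}$$
therefore gives $R\mathcal Hom(I,\mathcal O_X)=\mathcal O_X(\Delta)$ and an exact sequence
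$$0\to\mathcal O_X\to\mathcal O_X(\Delta)\to\mathcal O_\Delta(-f)\to0.$$
This yields the first triangle.

Since $p_2^!E=p_2^*(E(f))[1]$, we have $SE=Rp_{1*}R\mathcal Hom(I[1],p_2^!E)$. So $S$ is right adjoint to the functor $E\mapsto Rp_{2*}(I\otimes p_1^*E)[1]$. By (1), $S$ is an equivalence, so this functor is $S^{-1}$. Now (2) yields the second triangle. ∎

A convenient reference for the invertibility of $S$, and hence of $\mathbf{FM}$, is [HLS, Proposition 2.16]. It says that the ideal of the relative diagonal defines an autoequivalence for every projective Gorenstein fibration in curves of arithmetic genus one with trivial dualizing sheaf.

**Lemma 2.** *For $E\in D^b(B)$ put $M=(\tau^*E)(-\zeta)$ and $G=(SM)(N)$. There are exact triangles*
$$(UM)(N+f)\to G\to M(N),\tag{3}$$
$$UG\xrightarrow{\ \mathrm{ev}\ }G\to(\mathbf TE)(-e),\tag{4}$$
*and the map $G\to M(N)$ induces an isomorphism $UG\cong U(M(N))$.*

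*Proof.* By (1), $\tau^*\mathbf{FM}(E)=(SM)(-\zeta-2f)$, and hence $\mathbf TE=(S^{-1}G)(e)$. Lemma 1 gives both triangles.

By (3) and the projection formula, the last assertion follows from
$$R\beta_*\mathcal O_B(N)=0.$$
To prove this, note that $N$ is nontrivial of degree zero on a smooth fibre. So the torsion-free sheaf $\beta_*\mathcal O_B(N)$ vanishes, and $R^1\beta_*\mathcal O_B(N)$ has finite length. That length is $-\chi(\mathcal O_B(N))=-1-\tfrac12N\cdot(N+f)=0$. ∎

## 3. Proof of Theorem A

### Part (ii)

Take $E=L$ in Lemma 2. In the Grothendieck group,
$$[(\mathbf TL)(-e)]=[M(N)]+[(UM)(N+f)]-[U(M(N))].$$
The complexes $UM$ and $U(M(N))$ are pulled back from $\mathbb P^1$, and both have rank $M\cdot f=L\cdot f-1$. In particular $\mathbf TL$ has rank one.

We have $M\cdot N=-L\cdot N-1$. Riemann–Roch on $\mathbb P^1$ and then on $B$ gives
$$c_1(UM)-c_1\big(U(M(N))\big)=\big(\chi(M)-\chi(M(N))\big)f=(1-M\cdot N)f=(L\cdot N+2)f .$$
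Since $e+M+N=\tau^*L+2N$, we obtain
$$\begin{aligned}c_1(\mathbf TL)&=\tau^*L+2N+(L\cdot f-1)(N+f)+(L\cdot N+2)f\\&=\tau^*L+(L\cdot N)f+(L\cdot f+1)(N+f).\qquad\blacksquare\end{aligned}$$

### The images of points

**Lemma 3.** *Let $x\in B$ be a closed point.*

**(a)** *If $x\in o_{i'}$, there is an exact triangle*
$$\mathcal O_{o_i}(-1)[-1]\to\mathcal O_{o_i}(-2)[1]\to\mathbf T\mathcal O_x .$$

**(b)** *If $x\notin o_1\cup o_2$, then $\mathbf T\mathcal O_x\cong\mathcal O_z$ for some point $z$.*

*Proof.* (a) Take $E=\mathcal O_{o_{i'}}(-1)$ in Lemma 2. Then $M=\mathcal O_{n_i}(-1)$, so $UM=0$ and $G=M(N)=\mathcal O_{n_i}$. The map $\mathrm{ev}$ is the restriction $\mathcal O_{n_i+o_i}\to\mathcal O_{n_i}$, which is surjective with kernel $\mathcal O_{o_i}(-2)$. Since $e\cdot o_i=0$, this proves the first of the formulas
$$\mathbf T\mathcal O_{o_{i'}}(-1)=\mathcal O_{o_i}(-2)[1],\qquad\mathbf T\mathcal O_{o_{i'}}(-2)=\mathcal O_{o_i}(-1)[-1].$$
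The second follows from the first because $\mathbf T^2\cong\mathrm{id}$. Now apply $\mathbf T$ to the sequence $0\to\mathcal O_{o_{i'}}(-2)\to\mathcal O_{o_{i'}}(-1)\to\mathcal O_x\to0$.

(b) Put $y=\tau(x)$, so that $y\notin n_1\cup n_2$, and let $F$ be the fibre through $y$. For $E=\mathcal O_x$ we have $M=\mathcal O_y$, and (3) is an exact sequence
$$0\to\mathcal O_F(N)\to G\to\mathcal O_y\to0.\tag{5}$$
It does not split, because $G$ is the image of $\mathcal O_y$ under an equivalence. Hence $G$ has no nonzero subsheaf of finite length, since such a subsheaf would split (5).

We claim that $\mathrm{ev}:UG=\mathcal O_F\to G$ is injective. By naturality it lifts the surjection $\mathcal O_F\to\mathcal O_y$. Its image is therefore $\mathcal O_D$, where $D$ is a union of components of $F$ containing $y$.

Suppose $D\ne F$. Then $F=n_j+o_j$ and $D=o_j$ for some $j$. The sheaf $\ker(\mathcal O_D\to\mathcal O_y)=\mathcal O_{o_j}(-1)$ then embeds in $\mathcal O_F(N)$, and hence in
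$$\ker\big(\mathcal O_F(N)\to\mathcal O_{n_j}(N)\big)=\mathcal O_{o_j}(-3).$$
This is impossible, which proves the claim.

By (4), $(\mathbf T\mathcal O_x)(-e)$ is the sheaf $G/\mathcal O_F$. By (5) it has rank $0$, first Chern class $0$ and Euler characteristic $1$. So it is the structure sheaf of a point. ∎

### Part (i)

Put $K=\mathbf TL$. Over the regular local ring $\mathcal O=\mathcal O_{B,x}$, represent the stalk $K_x$ by a minimal complex of finite free modules. Its differentials vanish modulo the maximal ideal, so its rank in degree $k$ is $\dim\operatorname{Hom}(K,\mathcal O_x[-k])$. Since $\mathbf T$ is an involution,
$$R\operatorname{Hom}(K,\mathcal O_x)=R\operatorname{Hom}(L,\mathbf T\mathcal O_x).$$

If $x\notin o_1\cup o_2$, this is $\mathbb C$ in degree zero, by Lemma 3(b). So $K$ is a line bundle on $B\setminus(o_1\cup o_2)$.

Now let $x\in o_{i'}$ and put $d=d_i$. Lemma 3(a) gives a triangle
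$$R\Gamma\big(\mathcal O_{\mathbb P^1}(-d-2)\big)[1]\to R\operatorname{Hom}(K,\mathcal O_x)\to R\Gamma\big(\mathcal O_{\mathbb P^1}(-d-1)\big).$$

**Case $d\ge0$.** The outer terms are $\mathbb C^{d+1}$ and $\mathbb C^{d}[-1]$. Thus
$$K_x=[\mathcal O^{d}\to\mathcal O^{d+1}]\quad\text{in degrees }-1,0.$$
The differential is injective, because $K$ is generically a line bundle. So $K_x$ is a module minimally generated by $d+1$ elements. It is free of rank one exactly when $d=0$.

**Case $d<0$.** The outer terms are $\mathbb C^{|d|-1}[1]$ and $\mathbb C^{|d|}$. Thus
$$K_x=[\mathcal O^{|d|}\to\mathcal O^{|d|-1}]\quad\text{in degrees }0,1.$$
The kernel of a map of finite free modules is reflexive. Here it has rank one, so it is free because $\mathcal O$ is regular. By Nakayama's lemma, the cokernel vanishes exactly when $d=-1$.

These cases give every assertion of (i). ∎

### Part (iii)

If $L\in\operatorname{Pic}^W(B)$, then $d_1=d_2=0$. So $\mathbf TL$ is a line bundle by (i). By (ii) its class is $\Omega(L)+N+f$, where $\Omega$ is the linear map
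$$\Omega(L)=\tau^*L+(L\cdot N)f+(L\cdot f)(N+f).$$
Since $\alpha^*$ permutes the generators of $\operatorname{Pic}^W(B)$, it remains to show that $\Omega=\alpha^*$ on these generators. This is clear for $f$.

Let $\xi$ be a section disjoint from $o_1\cup o_2$, and put $Z=\Omega(\xi)-\alpha^*\xi$. As $\tau=t_\zeta\circ\alpha$, the class $Z$ is trivial on the generic fibre. So it is a combination of $f,o_1,o_2$. Moreover,
$$Z\cdot o_i=\xi\cdot n_{i'}-1-\xi\cdot o_{i'}=0,\qquad Z\cdot e=\xi\cdot\zeta+\xi\cdot N-\xi\cdot e=0 .$$
Hence $Z=0$. This completes the proof of Theorem A. ∎

## 4. Why the correction is necessary

Here is a check that the printed clause fails, independent of §§2–3. It uses only the other assertions of [DOPW, Theorem 7.1].

Take $L=\mathcal O_B(-o_1)$. Parts (iii) and (ii) give
$$\mathbf T\mathcal O_B=\mathcal O_B(N+f),\qquad c_1(\mathbf TL)=-n_2+f+(N+f)=o_2+N+f.$$
The complex $\mathbf T\mathcal O_{o_1}$ is supported on a fibre. So the inclusion $L\subset\mathcal O_B$ induces a map $\mathcal H^0(\mathbf TL)\to\mathcal O_B(N+f)$ that is generically an isomorphism. If its source were a line bundle, the class
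$$N+f-c_1\big(\mathcal H^0(\mathbf TL)\big)=-o_2-c_1\big(\mathcal H^1(\mathbf TL)\big)$$
would be effective or zero. This is impossible, because $\mathcal H^1(\mathbf TL)$ is a torsion sheaf.

## 5. Complement: a closed formula

This section is not needed for Theorem A. It uses two standard results.

- The sheaf $\Sigma_i=\mathcal O_{o_i}(-1)$ on the $(-2)$-curve $o_i$ is spherical. Its inverse twist $\Phi_i$ is an autoequivalence, with triangles $\Phi_iE\to E\to R\operatorname{Hom}(E,\Sigma_i)^\vee\otimes\Sigma_i$ whose second map is coevaluation [ST].
- An autoequivalence of $D^b(B)$ that takes every $\mathcal O_x$ to some $\mathcal O_z$ is the direct image under an automorphism, followed by a line bundle twist [H, Corollary 5.23].

Put $\Phi=\Phi_1\Phi_2$. Since $o_1$ and $o_2$ are disjoint, there are triangles
$$\Phi E\to E\to\bigoplus_iR\operatorname{Hom}(E,\Sigma_i)^\vee\otimes\Sigma_i.\tag{6}$$

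**Theorem B.** *For all $E\in D^b(B)$,*
$$\mathbf TE\cong(\alpha^*\Phi E)(e-\zeta+f).$$
*For a line bundle $L$, with $d_i=L\cdot o_i$, there is an exact sequence*
$$0\to\bigoplus_{d_i>0}\mathcal O_{o_{i'}}(-2)^{\oplus d_i}\to\mathcal H^0(\mathbf TL)\to(\alpha^*L)\Big(e-\zeta+f-\sum_{d_i<0}o_{i'}\Big)\to0,$$
*and*
$$\mathcal H^1(\mathbf TL)\cong\bigoplus_{d_i<0}\mathcal O_{o_{i'}}(-1)^{\oplus(|d_i|-1)}.$$

*Proof.* By (6), $\Phi$ fixes $\mathcal O_B$ and every object supported away from $o_1\cup o_2$. Also
$$R\operatorname{Hom}(\Sigma_i,\Sigma_i)=\mathbb C\oplus\mathbb C[-2],\qquad R\operatorname{Hom}(\mathcal O_{o_i}(-2),\Sigma_i)=\mathbb C^2.$$
So (6) and the Euler sequence give $\Phi\Sigma_i=\Sigma_i[1]$ and $\Phi\mathcal O_{o_i}(-2)=\mathcal O_{o_i}[-1]$.

For $x\in o_{i'}$, Lemma 3(a) now shows that $\Phi\mathbf T\mathcal O_x$ is the cone of a map $\mathcal O_{o_i}(-1)\to\mathcal O_{o_i}$. The cone is indecomposable, so the map is nonzero and the cone is some $\mathcal O_z$. With Lemma 3(b), this shows that $\Phi\mathbf T$ takes points to points.

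Its inverse $\mathbf T\Phi^{-1}$ therefore has the form $A\otimes g_*(-)$, for a line bundle $A$ and an automorphism $g$. Evaluating on $\mathcal O_B$ and using Theorem A(ii) gives $A=\mathcal O_B(N+f)$.

To find $g$, take $F$ smooth in (5). The ideal of $F$ annihilates $G$, because $G$ has no subsheaf of finite nonzero length. So $G$ is the line bundle $\mathcal O_F(N)\otimes\mathcal O_F(y)$ on $F$. Its nonzero sections vanish at $t_\zeta^{-1}(y)=\alpha(x)$. Thus $g=\alpha$, which proves the first formula.

For a line bundle $L$ we have $R\operatorname{Hom}(L,\Sigma_i)=R\Gamma(\mathcal O_{\mathbb P^1}(-d_i-1))$. So (6) gives an exact sequence
$$0\to\bigoplus_{d_i>0}\Sigma_i^{\oplus d_i}\to\mathcal H^0(\Phi L)\to L\to\bigoplus_{d_i<0}\Sigma_i^{\oplus|d_i|}\to\mathcal H^1(\Phi L)\to0 .$$
If $d_i=-a<0$, the map $L\to\Sigma_i^{\oplus a}$ is restriction to $o_i\cong\mathbb P^1$, followed by the first map of the standard sequence
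$$0\to\mathcal O_{\mathbb P^1}(-a)\to\mathcal O_{\mathbb P^1}(-1)^{\oplus a}\to\mathcal O_{\mathbb P^1}^{\oplus(a-1)}\to0.$$
Now apply $\alpha^*$ and twist by $N+f$, which has degree $-1$ on each $o_i$. ∎

In particular, $\mathcal H^0(\mathbf TL)$ modulo torsion is always a line bundle, and $\mathcal H^1(\mathbf TL)$ is supported on $o_1+o_2$ scheme-theoretically.

Theorem B also gives $\mathbf TE\cong(\alpha^*E)(e-\zeta+f)$ for every $E$ supported away from $o_1\cup o_2$. This contains the formula for spectral data in [DOPW, Proposition 7.7(b)], so the correction does not affect that formula.

## References

[BK] I. Burban, B. Kreußler, *Fourier–Mukai transforms and semi-stable sheaves on nodal Weierstraß cubics*, J. Reine Angew. Math. 584 (2005), 45–82; arXiv:math/0401437.

[BM] T. Bridgeland, A. Maciocia, *Fourier–Mukai transforms for K3 and elliptic fibrations*, J. Algebraic Geom. 11 (2002), 629–657.

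[DOPW] R. Donagi, B. Ovrut, T. Pantev, D. Waldram, *Spectral involutions on rational elliptic surfaces*, Adv. Theor. Math. Phys. 5 (2001), 499–561; arXiv:math/0008011. Statements and numbering refer to the arXiv version.

[H] D. Huybrechts, *Fourier–Mukai Transforms in Algebraic Geometry*, Oxford University Press, 2006.

[HLS] D. Hernández Ruipérez, A. C. López Martín, F. Sancho de Salas, *Relative integral functors for singular fibrations and singular partners*, J. Eur. Math. Soc. 11 (2009), 597–625; arXiv:math/0610319.

[IU] A. Ishii, H. Uehara, *Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces*, J. Differential Geom. 71 (2005), 385–435.

[ST] P. Seidel, R. Thomas, *Braid group actions on derived categories of coherent sheaves*, Duke Math. J. 108 (2001), 37–108.

[U] H. Uehara, *Autoequivalences of derived categories of elliptic surfaces with non-zero Kodaira dimension*, Algebr. Geom. 3 (2016), 543–577; arXiv:1501.06657.
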